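# Time evolution and scattering for the quantized moduli spaces of 3-dimensional gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the York time dynamics of 3d gravity on $S\times\mathbb R$, for every closed or punctured hyperbolic surface $S$ with non-trivial moduli and every sign of the cosmological constant $\Lambda$. The area of the constant mean curvature slices becomes an essentially self-adjoint operator. It generates a unitary evolution, equivariant under the mapping class group, whose classical limit is the Einstein flow. For $\Lambda\ge0$ we prove asymptotic completeness at future infinity. For $\Lambda=0$ this identifies the theory with the holonomy quantization of Witten and of Kim and Scarinci, extending to higher genus an equivalence known for the torus. For all $\Lambda$, the evolution near the big bang is asymptotic in operator norm to a quantized Teichmüller geodesic flow. This gives unitary cosmological scattering operators and shows that the singularity persists in every state.

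## 1 Introduction

### 1.1 3d gravity and the problem of time

The solutions of the Einstein equation on $S\times\mathbb R$ have two standard descriptions. The first labels a spacetime by its holonomy [Wit88]. For punctured $S$, Kim and Scarinci [KS21] quantized this description for all signs of $\Lambda$ using cluster varieties. Their observables are constants of motion, so their theory contains neither a time nor an evolving spatial geometry.

The second description is due to Moncrief [Mon89]. A spacetime is sliced by surfaces of constant mean curvature and becomes a trajectory in the cotangent bundle of the Teichmüller space $\mathcal T$. The time is the mean curvature, called York time, and the Hamiltonian is the area of the slice.

For the torus this Hamiltonian is an explicit square root. It was quantized in [HN90], and Carlip showed that a suitable operator ordering makes the result equivalent to the holonomy quantization [Car90, Car92]; see also [CN95, Hir26]. In higher genus the Hamiltonian is known only through a nonlinear elliptic equation. To our knowledge, no self-adjoint quantization of it had been constructed, and the comparison of the two theories had remained open; see the review [Car05]. A further difficulty is that the late time dynamics is governed by the Weil–Petersson metric, which is incomplete. A wave function could therefore leak into the nodal surfaces.

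### 1.2 The quantization problem

Let $S$ be oriented, of genus $g$ with $n$ punctures. Assume $d:=\dim_{\mathbb R}\mathcal T=6g-6+2n>0$ and $\chi(S)<0$, and put $A_0=2\pi|\chi(S)|$. For $\Lambda\in\{-1,0,1\}$ define
$$
H(t)=\tfrac12(e^{-t}+\Lambda e^{t}),\qquad \kappa(t)=\tfrac12(e^{-t}-\Lambda e^{t}).
$$
Then $\kappa^2=H^2-\Lambda$, $\dot H=-\kappa$ and $\dot\kappa=-H$. The time $t$ runs over $(-\infty,t_+)$, where $t_+=0$ if $\Lambda=1$ and $t_+=\infty$ otherwise. The big bang is at $t=-\infty$.

As recalled in §2.1, the slice of mean curvature $H(t)$ has area
$$
A_t=\frac{A_0}{\kappa^2}+\frac{N_\kappa}{2\kappa},\tag{1}
$$
where $N_\kappa$ is a smooth function on $T^*\mathcal T$. Up to a scalar, $N_{\kappa(t)}$ is the Hamiltonian for the time $t$. We write $\varphi_{t,t'}$ for its flow from $t'$ to $t$.

Fix a subgroup $G\subset{\rm MCG}(S)$, and put $M=\mathcal T/G$ and $\mathscr H=L^2(M)$. The choice $G=1$ is the setting of [KS21], while $G={\rm MCG}(S)$ treats all mapping classes as gauge transformations. Fix also $t_0<0$.

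For $0<\hbar\le1$ we seek a linear, positivity preserving quantization map ${\rm Op}$ with ${\rm Op}(1)={\rm Id}$. It should be mapping class group equivariant and satisfy Dirac's commutator condition as $\hbar\to0$. Writing $\widehat a={\rm Op}(a)$, we require the following.

- **(T1)** Each $\widehat A_t$ is essentially self-adjoint on $C_c^\infty(M)$.
- **(T2)** The equation ${\rm i}\hbar\,\partial_t\psi=\widehat N_{\kappa(t)}\psi$ has a unitary propagator $U(t,t')$ on all of $(-\infty,t_+)$.
- **(T3)** For $a\in C_c^\infty(T^*M)$,
$$\lim_{\hbar\to0}\big\|U(t,t')^*\,{\rm Op}(a)\,U(t,t')-{\rm Op}(a\circ\varphi_{t,t'})\big\|=0.$$
- **(T4)** For $\Lambda\ge0$ and each $\hbar$, the operators $U(t,t_0)$ converge strongly as $t\to t_+$ to a *unitary* operator $V$. Moreover (T3) holds at $t=t_+$, with $V$ in place of $U$.

**Theorem 1.1 (main theorem).** *The problem (T1)–(T4) has a solution for every $S$, $\Lambda$ and $G$. For $\Lambda=0$ and $G=1$, the operator $V$ is a mapping class group equivariant unitary equivalence with the holonomy quantization.*

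To describe the singularities, let $N_\infty(X,p)=2\|p\|_1$, where $\|p\|_1$ is the flat area of the quadratic differential $p$. This Hamiltonian generates the Teichmüller geodesic flow. Let ${\bf A}(t)=U(t,t_0)^*\widehat A_tU(t,t_0)$ be the area in the Heisenberg picture.

**Theorem 1.2 (scattering at the singularities).** *For the solution in Theorem 1.1 the following hold.*

1. *The limit $\Omega_-=\lim_{t\to-\infty}U(t_0,t)\,e^{-{\rm i}t\widehat N_\infty/\hbar}$ exists in operator norm and is unitary. For $\Lambda=-1$ the same is true of the limit $\Omega_+$ as $t\to+\infty$.*
2. *Put ${\bf B}_\pm=\Omega_\pm\widehat N_\infty\Omega_\pm^*$. For $t<0$,*
$$
\frac{A_0}{2\kappa^2}\ \le\ {\bf A}(t)-\frac{{\bf B}_-}{2\kappa}\ \le\ \frac{A_0}{\kappa^2}.
$$
3. *For $\Lambda=-1$ one has $\|{\bf B}_+-{\bf B}_-\|\le A_0$.*

### 1.3 Sketch of the construction

Standard symbol calculus would require uniform control of all derivatives of $N_\kappa$ on the non-compact moduli space. We avoid this by a positive quantization with wave packets, in the tradition of Berezin and of Córdoba and Fefferman [CF78]. It turns inequalities between functions into inequalities between operators, and its global estimates involve only the dependence on the momentum.

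The maximum principle gives the inequalities we need. One of them, essentially due to Wolf [Wol89], says that $N_\infty-N_\kappa$ is bounded by $A_0/\kappa$. This yields (T2) and Theorem 1.2.

The main step is the unitarity of $V$. The energy decreases towards the future, as it does classically [FM97]. Our wave packets have width proportional to the systole, so the uncertainty principle keeps a state of bounded energy in the region where the systole is at least of order $\kappa^{1/2}$. The remaining motion can only reach the nodal surfaces from a systole of order $\kappa$. The gap between these two scales prevents the leak.

### 1.4 Consequences

Every $\Lambda$ now has a unitary scattering operator. It is $\Omega_+^*\Omega_-$, from the big bang to the big crunch, if $\Lambda=-1$. It is $V\Omega_-$, from the big bang to future infinity, if $\Lambda\ge0$. By Theorem 1.2(2), the area tends to zero in probability as $t\to-\infty$ in every state, so there is no bounce.

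The operator $\widehat N_\infty$ does not depend on $\Lambda$. Hence $\Omega_-^{\Lambda'}(\Omega_-^{\Lambda})^*$ is an equivariant unitary identification of the theories with different cosmological constants, obtained by matching them at the big bang. It is a quantum analogue of the Wick rotations of Benedetti and Bonsante [BB09], whose role in quantization is discussed in [KS21, §1.1]. We also show that on the moduli space the area has discrete spectrum.

These results have three limitations.

- As for the torus, they concern a particular operator ordering. The proofs of completeness and of discreteness use it in an essential way.
- We do not determine the classical limit of $\Omega_\pm$.
- We claim no equivalence with the representations of [KS21] for $\Lambda=\pm1$.

## 2 The reduced phase space of 3d gravity

### 2.1 Constant mean curvature slices

For $X\in\mathcal T$ let $\sigma$ be the complete hyperbolic metric, and let $Q(X)$ be the space of integrable holomorphic quadratic differentials. Pointwise norms $|q|$, integrals over $X$, and the norms $\|q\|_r$ refer to $\sigma$. We identify $Q(X)$ with $T_X^*\mathcal T$ by pairing $p$ with a Beltrami differential $\nu$ as $4\,{\rm Re}\int p\nu$.

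For $q\in Q(X)$ consider the equation
$$
\tfrac12\Delta_\sigma u=e^u-1-|q|^2e^{-u}.\tag{2}
$$

**Lemma 2.1** (see [Wol89, Loh91]). *Equation (2) has a unique bounded solution. It depends smoothly on $(X,q)$ and satisfies $e^u\ge\max(1,|q|)$.*

We recall the argument. The function $|q|$ is bounded and tends to zero at the cusps, and the right side of (2) increases with $u$. Zero is a subsolution, a large constant is a supersolution, and $\log|q|$ is a solution away from the zeros of $q$. This gives existence, uniqueness and the lower bound.

Smoothness follows from the implicit function theorem in bounded Hölder spaces on the universal cover. Here nearby points of $\mathcal T$ are represented by complex structures that agree near the punctures. All functions on $X$ used below have bounded derivatives and $X$ has finite area, so we may integrate by parts.

Define
$$
m(X,q)=\int_X|q|^2e^{-u},\qquad N_\kappa(X,p)=\frac2\kappa\,m(X,\kappa p).
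$$
Integrating (2) gives $\int e^u=A_0+m$.

A slice with mean curvature $H$, conformal class $X$ and traceless second fundamental form ${\rm Re}\,p$ satisfies the Gauss equation exactly when its metric is $\kappa^{-2}e^u\sigma$, where $u$ solves (2) with $q=\kappa p$. Its area is therefore (1).

For closed $S$, the Einstein equation is Hamilton's equation for $(X,p)$ with time $\tau=-2H$ and Hamiltonian $A_t$ [Mon89, AMT97]. Every maximal globally hyperbolic spacetime, taken to be expanding if $\Lambda\ge 0$, is obtained in this way [KrS07, ABBZ12]. For punctured $S$ we take this Hamiltonian system as the definition of the reduced dynamics. Since $d\tau=2\kappa\,dt$, the Hamiltonian for $t$ is $N_\kappa+2A_0/\kappa$, and we drop the scalar.

### 2.2 Estimates for the area

Write $m'(q;\dot q)$ for the derivative of $m(X,\cdot)$ at $q$ in the direction $\dot q$.

**Proposition 2.2.** *For all $X$, $q$ and $\dot q$:*

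1. $m\le\|q\|_1$ *and* $\|q\|_1^2\le m(m+A_0)$;
2. $|m'(q;\dot q)|\le2\min\big(\|\dot q\|_1,\ \sqrt m\,\|\dot q\|_2\big)$;
3. $0\le m'(q;q)-m\le A_0/2$.

*Proof.* Put $a=e^u$ and $b=|q|^2e^{-u}$. Then $b\le|q|\le a$ and $ab=|q|^2$. Part (1) follows from this and the Cauchy–Schwarz inequality.

Let $P=-\frac12\Delta_\sigma+a+b$, and let $v$ be the bounded solution of $Pv=b$. Since $P(\frac12)\ge b$, the maximum principle gives $0\le v\le\frac12$. Differentiating (2) gives $P\dot u=\gamma$, where $\gamma=2\,{\rm Re}(\dot q\bar q)e^{-u}$. Hence
$$
m'(q;\dot q)=\int(\gamma-b\dot u)=\int\gamma\,(1-v).
$$
So $|m'|\le2\int|\dot q|\,|q|e^{-u}$. The first bound in (2) follows from $|q|e^{-u}\le1$. The second follows from Cauchy–Schwarz and $u\ge0$.

For $\dot q=q$ we have $\gamma=2b$, so $m'(q;q)-m=\int b(1-2v)\ge0$. Using $b\le\frac12(a+b)$ and $\int(a+b)v=\int b$, we bound this by
$$
\tfrac12\int(a+b)(1-2v)=\tfrac12\int(a-b)=A_0/2. \qquad\square
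$$

We equip $\mathcal T$ with its Kähler–Einstein metric. It is complete, invariant under ${\rm MCG}(S)$, and uniformly comparable to the Teichmüller metric. Its injectivity radius is positive and all covariant derivatives of its curvature are bounded [LSY05, Yeu09]. From now on $|p|$ denotes the norm of a covector in this metric, so that $|p|\asymp\|p\|_1$.

The logarithm of the systole is Lipschitz for the Teichmüller metric. Smoothing it on balls of a fixed radius gives an invariant smooth function $\ell:\mathcal T\to(0,1]$ with
$$
\ell\asymp\min({\rm sys},1),\qquad|\nabla^j\ell|\le C_j\,\ell .
$$
We also have
$$
\|q\|_2^2\le\|q\|_\infty\|q\|_1\le C\,\ell^{-1}\|q\|_1^2.\tag{3}
$$
Outside the standard cusp neighbourhoods, the bound on $\|q\|_\infty$ is the mean value inequality on a unit disc of the universal cover, which covers $X$ at most $C/\ell$ times. Inside them it follows from the maximum principle.

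**Corollary 2.3.** *With constants independent of $X$ and $\kappa$,*
$$
0\le N_\infty-N_\kappa\le A_0/\kappa,\qquad0\le\partial_\kappa N_\kappa\le A_0/\kappa^2,\tag{4}
$$
$$
c\min(\kappa|p|^2,|p|)\le N_\kappa\le C\kappa|p|^2/\ell,\tag{5}
$$
$$
|N_\kappa(p)-N_\kappa(p')|\le C|p-p'|\qquad(0<\kappa\le\infty),\tag{6}
$$
$$
\big|\sqrt{N_\kappa(p)}-\sqrt{N_\kappa(p')}\big|\le C\sqrt{\kappa/\ell}\;|p-p'|.\tag{7}
$$

*Proof.* Part (1) of the proposition gives $m\le\|q\|_1\le m+A_0/2$, and also the lower bound in (5). Together with part (3) it gives (4). Part (2) gives (6), and it shows that $\sqrt m$ is $1$-Lipschitz for $\|\cdot\|_2$. With (3) this gives (7). The upper bound in (5) is (7) at $p'=0$. $\square$

The flow $\varphi_{t,t'}$ exists for all times. Indeed the speed of $X(t)$ is bounded by (6). By (4), the quantities $N_\kappa$ and $|p|$ stay bounded along a trajectory on compact time intervals.

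### 2.3 The data at future infinity

Let $\Lambda\ge0$ and use $\kappa$ as the time. The Hamiltonian becomes $-N_\kappa/\sqrt{\kappa^2+\Lambda}$. It is smooth up to $\kappa=0$, because $m$ vanishes to second order at $q=0$. So each $(X_\infty,p_\infty)\in T^*\mathcal T$ is the limit of a unique trajectory. This defines $\varphi_{t_+,t}$ as a diffeomorphism from an open subset of $T^*\mathcal T$ onto $T^*\mathcal T$. We extend compositions $a\circ\varphi_{t_+,t}$ by zero.

For $\Lambda=0$ these are the holonomy data; compare [Mon08].

- The third fundamental form of a slice is a hyperbolic metric whose holonomy is the linear holonomy of the spacetime. It differs from $X(t)$ by a Beltrami coefficient of size $O(\kappa)$, so it represents $X_\infty$.
- The translation part of the holonomy is represented by the inverse shape operator, which is a Codazzi tensor for that metric [BS16]. After subtracting the coboundary $\kappa^{-1}{\rm Id}$, it converges to $-{\rm Re}\,p_\infty$.

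These two remarks serve only to interpret $V$.

## 3 A wave packet quantization

### 3.1 The quantization map

We regard elements of $\mathscr H$ as $G$-invariant half-densities on $\mathcal T$. Fix $r_0$ smaller than a quarter of the injectivity radius of $\mathcal T$. Fix a radial function $w\in C_c^\infty(\mathbb R^d)$, real valued, supported in $|v|\le r_0$, with $\int w^2=1$. Put
$$
\epsilon(X)=\sqrt\hbar\;\ell(X),\qquad w_X^0(Y)=\epsilon(X)^{-d/2}\,w\Big(\frac{\exp_X^{-1}Y}{\epsilon(X)}\Big),\qquad w_X=\frac{w^0_X}{\big(\int_{\mathcal T}(w^0_{X'})^2\,dX'\big)^{1/2}} .
$$
Thus $\int w_X(Y)^2\,dX=1$. The factor $\ell$ is the scale on which a Dehn twist about a shortest curve moves $X$.

Let $\psi_X=\exp_X^*(w_X\psi)\in L^2(T_X\mathcal T)$, and define
$$
(W\psi)(X,p)=(2\pi\hbar)^{-d/2}\int e^{-{\rm i}p(v)/\hbar}\,\psi_X(v)\,dv .
$$
By Plancherel's theorem, $W:\mathscr H\to L^2(T^*M)$ is an isometry.

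**Definition 3.1.** ${\rm Op}(a)=W^*aW$. Equivalently, with ${\bf p}=-{\rm i}\hbar\,\partial_v$,
$$
\langle\phi,{\rm Op}(a)\psi\rangle=\int_M\langle\phi_X,\,a(X,{\bf p})\,\psi_X\rangle\,dX.\tag{8}
$$

This map is linear, positive, unital and equivariant, and $\|{\rm Op}(a)\|\le\sup|a|$. If $a$ grows polynomially in $p$, locally uniformly in $X$, then ${\rm Op}(a)$ preserves $C_c^\infty(M)$ and enlarges supports by at most $2r_0$.

Except in §3.4 and §4.4, we keep $\hbar$ fixed and allow constants to depend on it. We write
$$
E_\kappa(\psi)=\int N_\kappa\,|W\psi|^2 .
$$

### 3.2 Commutator estimates

For a smooth real function $f$ on $M$, let $[f](X)$ be the maximum of $|\nabla^jf|$ for $1\le j\le d+2$ on the ball of radius $2r_0$ about $X$. A smoothed distance function provides cutoffs $\chi_R\in C_c^\infty(M)$ with $0\le\chi_R\le1$ and $[\chi_R]\le C/R$, which equal $1$ on an exhausting family of compact sets.

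**Lemma 3.2.** *On $C_c^\infty(M)$,*
$$
\|[\widehat N_\kappa,f]\|\le C\sup[f]\qquad(0<\kappa\le\infty),\tag{9}
$$
$$
|\langle\psi,[\widehat N_\kappa,f]\psi\rangle|\le C\sqrt\kappa\;\sup\frac{[f]}{\sqrt\ell}\;\|\psi\|\,E_\kappa(\psi)^{1/2}.\tag{10}
$$

*Proof.* Let $f_X$ be $f\circ\exp_X-f(X)$ multiplied by a fixed cutoff, equal to $1$ on $|v|\le r_0$ and supported in $|v|<2r_0$. Then $(f\psi)_X=(f(X)+f_X)\psi_X$. By bounded geometry, the Fourier transform of $f_X$ satisfies
$$
\int|\xi|\,|\mathcal Ff_X(\xi)|\,d\xi\le C[f](X).
$$
In momentum space, the kernel of $[N_\kappa(X,{\bf p}),f_X]$ is a constant times
$$
\big(N_\kappa(p)-N_\kappa(p')\big)\,\mathcal Ff_X\big((p-p')/\hbar\big).\tag{11}
$$
For (9) we bound the first factor by (6). For (10) we use (7) to bound it by
$$
C\sqrt{\kappa/\ell}\,\big(\sqrt{N_\kappa(p)}+\sqrt{N_\kappa(p')}\big)\,|p-p'|.
$$
Young's inequality in $p$, followed by Cauchy–Schwarz in $X$ in (8), gives both claims. $\square$

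Let $L$ be $1$ plus the positive Laplacian of $M$. It is essentially self-adjoint on $C_c^\infty(M)$ because $M$ is complete. Let $H^r$ be the Sobolev scale of $L$. For compact $K\subset M$ put $\widehat N^K_\kappa={\rm Op}(1_KN_\kappa)$.

**Lemma 3.3.** *Let $P$ be a differential operator of order $k$ with smooth coefficients.*

1. *The operators $\widehat N^K_\infty$ and $[\widehat N^K_\infty,P]$ have orders at most $1$ and $k$ on the Sobolev scale.*
2. *For $\kappa<\infty$, the operators $\widehat N^K_\kappa$ and $[\widehat N^K_\kappa,P]$ have orders at most $2$ and $k+1$. The corresponding operator norms are $O(\kappa)$.*

*Proof.* By (8), $\widehat N^K_\kappa$ is an integral over $K$ of operators of the form $w_XN_\kappa(X,{\bf p})w_X$ in normal charts. For $X\in K$ the windows and charts are uniformly smooth. The orders of the multipliers follow from (6) and (5).

Commuting $P$ through a window gives an operator of order $k-1$. Coordinate derivatives commute with the multiplier. So it remains to commute the multiplier with a smooth coefficient, which we may take to have compact support. This commutator has a kernel of the form (11).

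The first factor in (11) is $O(|p-p'|)$ for $\kappa=\infty$, by (6). For $\kappa<\infty$ it is $O\big(\kappa(|p|+|p'|)|p-p'|\big)$, by (7) and (5). The second factor decreases rapidly in $p-p'$. By Peetre's and Young's inequalities, the commutator has order $0$ in the first case, and order $1$ with norm $O(\kappa)$ in the second. $\square$

### 3.3 Localization of states of bounded energy

**Lemma 3.4.** *For $0<\kappa<\infty$ and $\eta>0$,*
$$
\int_{\{\ell<\eta\}}|\psi|^2\le C\Big(\frac{\eta^2}\kappa+\eta\Big)E_\kappa(\psi).\tag{12}
$$
*For $\mu\ge1$ there is a decomposition $\psi=\psi'+\psi''$ such that, for each $f\in C_c^\infty(M)$,*
$$
\|f\psi'\|_{H^1}\le C_f\,\mu\,\|\psi\|,\qquad\|\psi''\|^2\le C\Big(\frac1{\kappa\mu^2}+\frac1\mu\Big)E_\kappa(\psi).\tag{13}
$$

*Proof.* The function $\psi_X$ is supported in a ball of radius $C\ell(X)$, so
$$
|W\psi(X,p)|^2\le C\,\ell(X)^d\,\|\psi_X\|^2 .
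$$
For a small $c>0$, at least half of the mass of $W\psi(X,\cdot)$ therefore lies in $|p|\ge c/\ell(X)$. By (5),
$$
\int N_\kappa|W\psi(X,p)|^2\,dp\ \ge\ c'\min\big(\kappa\,\ell(X)^{-2},\ \ell(X)^{-1}\big)\,\|\psi_X\|^2 .
$$
A window can meet $\{\ell<\eta\}$ only if $\ell(X)<C\eta$. Integrating over these $X$ gives (12).

For (13) take $\psi'={\rm Op}(1_{|p|\le\mu})\psi$. The first bound holds in each chart. The second follows from $\|\psi''\|\le\|1_{|p|>\mu}W\psi\|$ and (5). $\square$

### 3.4 Dirac's condition

We use the convention $\{b,a\}=\partial_pb\cdot\partial_Xa-\partial_Xb\cdot\partial_pa$.

**Proposition 3.5.** *Let $a\in C_c^\infty(T^*M)$. Let $b$ be smooth and real, with $|b|\le C_K(1+|p|^2)$ over each compact $K\subset M$. Then*
$$
\lim_{\hbar\to0}\Big\|\frac{\rm i}\hbar[{\rm Op}(b),{\rm Op}(a)]-{\rm Op}(\{b,a\})\Big\|=0.
$$
*The convergence is uniform when $a$ and $b$ vary in compact smooth families with common support and growth bounds.*

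*Proof.* All kernels are supported within $O(\sqrt\hbar)$ of the diagonal, so we may work in finitely many uniformizing charts. Let $\check a$ be the inverse Fourier transform of $a$ in $p$. Up to smooth Jacobian factors, the kernel of ${\rm Op}(a)$ is
$$
\hbar^{-d}\int\check a\Big(X,\frac{\exp_X^{-1}Y-\exp_X^{-1}Z}\hbar\Big)\,w_X(Y)\,w_X(Z)\,dX .
$$
Substitute $Y=x+\hbar y/2$, $Z=x-\hbar y/2$ and $X=x+\sqrt\hbar\,\xi$. On the support of the integrand, $|\xi|+\sqrt\hbar|y|\le C$.

The second argument of $\check a$ equals $By$, for a smooth invertible matrix $B(X,Y,Z)$ that is the identity on the diagonal. The rescaled windows are smooth functions of $(x,\xi,\sqrt\hbar y,\sqrt\hbar)$. Hence $\hbar^d$ times the kernel converges to $\check a(x,y)$ in the Schwartz topology. In other words, ${\rm Op}(a)$ is a semiclassical Weyl operator whose symbol converges to $a$ in that topology.

If $b$ also has compact support, the claim now follows from the commutator formula and the $L^2$ bound of the Weyl calculus [Zwo12, Ch. 4].

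In general choose $\zeta\in C_c^\infty(T^*M)$ equal to $1$ near ${\rm supp}\,a$. It suffices to show that
$$
\|(1-\zeta)\,b\,WW^*a\|=O(\hbar^\infty).
$$
The kernel of $WW^*$ is the inner product of the wave packets at $(X,p)$ and $(X',p')$. It vanishes unless $X$ and $X'$ are $O(\sqrt\hbar)$ apart. When $(X',p')\in{\rm supp}\,a$ and $(X,p)\in{\rm supp}(1-\zeta)$, the gradient of its phase is at least $c(1+|p|)$ for small $\hbar$. Each integration by parts then gains a factor $C\sqrt\hbar/(1+|p|)$, which proves the estimate. $\square$

## 4 The quantum evolution

### 4.1 Self-adjointness and the propagator

**Proposition 4.1.** *For $0<\kappa\le\infty$, the operator $\widehat N_\kappa$ is essentially self-adjoint on $C_c^\infty(M)$. The domain $\mathscr D$ of its closure does not depend on $\kappa$.*

*Proof.* By (4), the difference $\widehat N_\infty-\widehat N_\kappa$ is bounded. So we may take $\kappa=\infty$.

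Nelson's commutator theorem [RS75, Thm. X.37] states that a symmetric operator $B$ on a core of $L$ is essentially self-adjoint if $\|B\phi\|\le C\|L\phi\|$ and $|\langle\phi,[B,L]\phi\rangle|\le C\|L^{1/2}\phi\|^2$. By Lemma 3.3(1), it applies to $\widehat N_\infty^K$ for every compact $K$.

Suppose $\widehat N_\infty^*\psi=\pm{\rm i}\psi$. Let $f=\chi_R$, and let $K$ contain the $r_0$-neighbourhood of ${\rm supp}f$. Then $f\widehat N_\infty=f\widehat N^K_\infty$ on $C_c^\infty(M)$. It follows that $f\psi$ lies in the domain of the self-adjoint closure of $\widehat N_\infty^K$, and that
$$
\widehat N^K_\infty f\psi=\pm{\rm i}f\psi+[\widehat N_\infty,f]\psi .
$$
Pair this with $f\psi$ and take imaginary parts. By (9) we get $\|f\psi\|^2\le CR^{-1}\|\psi\|^2$. Letting $R\to\infty$ gives $\psi=0$. $\square$

This proves (T1). By closure, $\langle\psi,\widehat N_\kappa\psi\rangle=E_\kappa(\psi)$ for $\psi\in\mathscr D$. Likewise, functions in $C_c^\infty(M)$ preserve $\mathscr D$, and (10) holds on $\mathscr D$ for such functions.

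By (4) and dominated convergence, $\widehat N_{\kappa(t)}-\widehat N_\infty$ is a strongly $C^1$ family of bounded self-adjoint operators. For such a perturbation the Dyson series defines a unitary propagator. It preserves $\mathscr D$ and solves the Schrödinger equation there [Phi53]. This proves (T2). For $G=1$ the propagator commutes with ${\rm MCG}(S)$, since the Hamiltonians do.

Put ${\bf N}(t)=U(t,t_0)^*\widehat N_{\kappa(t)}U(t,t_0)$. As forms on $\mathscr D$,
$$
\frac d{dt}{\bf N}(t)=\dot\kappa\;U(t,t_0)^*\,{\rm Op}(\partial_\kappa N_\kappa)\,U(t,t_0).
$$
If $\kappa$ is monotone between $t$ and $t'$, with $\kappa(t')\ge\kappa(t)$, then (4) gives
$$
0\le{\bf N}(t')-{\bf N}(t)\le A_0\Big(\frac1{\kappa(t)}-\frac1{\kappa(t')}\Big).\tag{14}
$$

**Corollary 4.2.** *For $G={\rm MCG}(S)$, the area $\widehat A_t$ has compact resolvent.*

*Proof.* The sets $\{\ell\ge\eta\}$ are compact in $M$, by Mumford's theorem. By (12), (13) and Rellich's theorem, any set on which $\|\psi\|^2+E_\kappa(\psi)$ is bounded is precompact in $\mathscr H$. $\square$

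### 4.2 The singularities

*Proof of Theorem 1.2.* Let $Y(t)=U(t_0,t)\,e^{-{\rm i}t\widehat N_\infty/\hbar}$. On $\mathscr D$,
$$
\dot Y(t)=\frac{\rm i}\hbar\,U(t_0,t)\big(\widehat N_{\kappa(t)}-\widehat N_\infty\big)e^{-{\rm i}t\widehat N_\infty/\hbar}.
$$
By (4) this has norm at most $A_0/(\hbar\kappa(t))$. That bound is integrable at $-\infty$, and also at $+\infty$ when $\Lambda=-1$. A norm limit of unitary operators is unitary, so (1) follows.

By (14), the operators ${\bf N}(t)-{\bf N}(t_0)$ converge in norm as $t\to-\infty$. Let ${\bf B}$ be the resulting limit of ${\bf N}(t)$. It is self-adjoint on $\mathscr D$, and for $t<0$
$$
0\le{\bf B}-{\bf N}(t)\le A_0/\kappa(t).\tag{15}
$$
The operator $Y(t)\widehat N_\infty Y(t)^*$ differs from ${\bf N}(t)$ by at most $A_0/\kappa(t)$. Passing to the limit in the resolvents gives ${\bf B}={\bf B}_-$. Part (2) now follows from (15) and the formula (1) for the area.

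For $\Lambda=-1$ we have $\kappa(0)=1$. Applying the same argument in both time directions shows that ${\bf B}_+-{\bf N}(0)$ and ${\bf B}_--{\bf N}(0)$ both lie between $0$ and $A_0$. This gives (3). $\square$

### 4.3 Asymptotic completeness at future infinity

Let $\Lambda\ge0$. Then $\kappa$ decreases to $0$ and $|\dot\kappa|\ge\kappa$. Hence
$$
\int_t^{t_+}\kappa(s)^\alpha\,ds\le\kappa(t)^\alpha/\alpha\qquad(\alpha>0).\tag{16}
$$

**Theorem 4.3.** *As $t\to t_+$, the operators $U(t,t_0)$ converge strongly to a unitary operator $V$.*

*Proof.* For $\phi\in C_c^\infty(M)$, Lemma 3.3(2) gives $\|\widehat N_\kappa\phi\|\le C_\phi\,\kappa$. By (16), the vectors $U(t_0,t)\phi$ converge; this is Cook's method. So $U(t_0,t)$ converges strongly to an isometry $J$, and $U(t,t_0)$ converges weakly to $V:=J^*$.

It suffices to prove that $\|V\psi\|=1$ for every unit vector $\psi\in\mathscr D$. Indeed, $J$ and $J^*$ are then both isometries, and the weak convergence is strong.

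Put $\psi(t)=U(t,t_0)\psi$. By (14) there is a constant $E$ with $E_{\kappa(t)}(\psi(t))\le E$ for all $t\ge t_0$. Constants below may depend on $E$. Fix $\delta>0$.

*Step 1: the position stays in a compact set.* Choose a late time $t_1$, and put $\kappa_1=\kappa(t_1)$ and $\eta=\kappa_1^{3/4}$. Let $F$ be a fixed smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$
f=F(\ell/\eta)\,\chi_R\in C_c^\infty(M).
$$
By (12), the mass of $\psi(t_1)$ in $\{\ell<2\eta\}$ is $O(\kappa_1^{1/2})$. So for $t_1$ late enough, and then $R$ large enough, we have $\|f\psi(t_1)\|^2\ge1-\delta$.

Since $|\nabla^j\ell|\le C_j\ell$, we have $[f^2]\le C$ independently of $\eta$ and $R$. Moreover $[f^2]$ vanishes where $\ell<c\eta$. Thus (10) gives
$$
\Big|\frac d{dt}\|f\psi(t)\|^2\Big|\le C\,\eta^{-1/2}\,\kappa(t)^{1/2}.
$$
By (16), the total change after time $t_1$ is at most $C\kappa_1^{1/8}$. We may therefore fix $t_1$ and $f$ so that
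$$
\|f\psi(t)\|^2\ge1-2\delta\qquad\text{for all }t\ge t_1.\tag{17}
$$

*Step 2: the momentum stays bounded.* For $\lambda\ge1$ put
$$
R_\lambda=(1+\lambda^{-2}L)^{-1},\qquad\Theta=fR_\lambda f .
$$
The operator $\Theta$ is compact, satisfies $0\le\Theta\le1$, and maps $\mathscr H$ into $\mathscr D$.

Let $K$ contain the $r_0$-neighbourhood of ${\rm supp}f$, and abbreviate $B=\widehat N^K_\kappa$. Then
$$
[\widehat N_\kappa,\Theta]=[B,f]R_\lambda f+\lambda^{-2}fR_\lambda[L,B]R_\lambda f+fR_\lambda[B,f].
$$
By Lemma 3.3(2), the maps $[B,f]:H^1\to H^0$ and $[L,B]:H^2\to H^{-1}$ have norm $O(\kappa)$. Also $\|L^{1/2}R_\lambda\|\le\lambda$ and $\|LR_\lambda\|\le\lambda^2$. The third term is minus the adjoint of the first. Hence
$$
\|[\widehat N_\kappa,\Theta]\|\le C_f\,\kappa\lambda.\tag{18}
$$

Choose a late time $t_2\ge t_1$, and put $\kappa_2=\kappa(t_2)$ and $\lambda=\kappa_2^{-3/4}$. Apply (13) to $\psi(t_2)$ with $\mu=\kappa_2^{-5/8}$. Since $\|(1-R_\lambda)\phi\|\le\lambda^{-1}\|\phi\|_{H^1}$, we obtain
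$$
\|(1-R_\lambda)f\psi(t_2)\|\le C_f\,\mu/\lambda+\|\psi''\|\le C_f\,\kappa_2^{1/8}.
$$
By (18) and (16), the expectation of $\Theta$ changes by at most $C_f\,\kappa_2^{1/4}$ after time $t_2$. The function $f$ was fixed before $t_2$ was chosen. So for $t_2$ late enough, (17) yields
$$
\langle\psi(t),\Theta\psi(t)\rangle\ge1-3\delta\qquad\text{for all }t\ge t_2 .
$$

*Step 3: conclusion.* The operator $\Theta$ is compact and $\psi(t)$ converges weakly to $V\psi$. Therefore
$$
\|V\psi\|^2\ge\langle V\psi,\Theta V\psi\rangle\ge1-3\delta .
$$
Since $\delta$ is arbitrary, the theorem follows. $\square$

### 4.4 The classical limit

Let $a\in C_c^\infty(T^*M)$, and for $s$ between $t'$ and $t$ put $a_s=a\circ\varphi_{t,s}$. These functions have supports in a common compact set and satisfy $\partial_sa_s+\{N_{\kappa(s)},a_s\}=0$. By Proposition 3.5, the derivative
$$
\frac d{ds}\,U(s,t')^*\,{\rm Op}(a_s)\,U(s,t')=U(s,t')^*\Big({\rm Op}(\partial_sa_s)+\frac{\rm i}\hbar[\widehat N_{\kappa(s)},{\rm Op}(a_s)]\Big)U(s,t')
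$$
tends to zero in norm as $\hbar\to0$, uniformly in $s$. Integrating in $s$ proves (T3).

For $\Lambda\ge0$ and $t=t_+$, we run the same argument with $\kappa\in(0,\kappa(t_0)]$ as the time. By §2.3, the Hamiltonians and the functions $a_\kappa$ form smooth families on the closed interval. By (5), the growth bound in Proposition 3.5 is uniform there. Theorem 4.3 lets us pass to the strong limit $\kappa\to0$, which preserves norm bounds. Thus
$$
\lim_{\hbar\to0}\big\|V^*\,{\rm Op}(a)\,V-{\rm Op}(a\circ\varphi_{t_+,t_0})\big\|=0.\tag{19}
$$
This completes (T4).

### 4.5 Comparison with the holonomy quantization

Let $\Lambda=0$ and $G=1$. The holonomy quantization of [Wit88] acts on $L^2(\mathcal T)$, where $\mathcal T$ is now the space of linear holonomies. Functions of the linear holonomy act by multiplication. Observables linear in the translation part act as vector fields, and mapping classes act by pull-back.

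For punctured $S$ this is the flat theory of [KS21], up to their auxiliary factor $\mathbb C^2$. To see this, diagonalize their commuting operators ${\bf x}_i$ and impose the cusp constraints. The ${\bf x}_i$ become the shear coordinates on $\mathcal T$, and the ${\bf y}_i$ become multiples of their Weil–Petersson Hamiltonian vector fields. The intertwiner built from $(1+e^{{\bf x}_k})^{{\bf y}_k/\pi{\rm i}}$ becomes the change of coordinates under a flip.

The unitary operator $V$ commutes with ${\rm MCG}(S)$, since it is a strong limit of operators that do. By Theorem 4.3, every bounded operator $B$ on $L^2(\mathcal T)$ satisfies
$$
U(t,t_0)^*\,B\,U(t,t_0)\longrightarrow V^*BV\qquad\text{strongly as }t\to\infty .
$$
Take $B$ to be a bounded function on $\mathcal T$, or the unitary flow of a complete vector field. We see that the quantized conformal structure of the slice and its momentum converge, in the Heisenberg picture, to the holonomy operators transported by $V$. By (19) and §2.3, the classical limit of $V$ is the map sending Cauchy data to holonomy. This completes the proof of Theorem 1.1. $\square$

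## References

- [ABBZ12] L. Andersson, T. Barbot, F. Béguin, A. Zeghib, *Cosmological time versus CMC time in spacetimes of constant curvature*, Asian J. Math. 16 (2012).
- [AMT97] L. Andersson, V. Moncrief, A. Tromba, *On the global evolution problem in 2+1 gravity*, J. Geom. Phys. 23 (1997).
- [BB09] R. Benedetti, F. Bonsante, *Canonical Wick rotations in 3-dimensional gravity*, Mem. Amer. Math. Soc. 198 (2009).
- [BS16] F. Bonsante, A. Seppi, *On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry*, Int. Math. Res. Not. (2016).
- [Car90] S. Carlip, *Observables, gauge invariance, and time in (2+1)-dimensional quantum gravity*, Phys. Rev. D 42 (1990).
- [Car92] S. Carlip, *(2+1)-dimensional Chern–Simons gravity as a Dirac square root*, Phys. Rev. D 45 (1992).
- [Car05] S. Carlip, *Quantum gravity in 2+1 dimensions: the case of a closed universe*, Living Rev. Relativ. 8 (2005).
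- [CF78] A. Córdoba, C. Fefferman, *Wave packets and Fourier integral operators*, Comm. Partial Differential Equations 3 (1978).
- [CN95] S. Carlip, J. Nelson, *Comparative quantizations of (2+1)-dimensional gravity*, Phys. Rev. D 51 (1995).
- [FM97] A. Fischer,V. Moncrief, *Hamiltonian reduction of Einstein's equations of general relativity*, Nucl. Phys. B Proc. Suppl. 57 (1997).
- [Hir26] S. Hirano, *Wavefunctions of AdS$_3$ universes and $T\bar T$-deformed torus partition functions*, arXiv:2608.04665.
- [HN90] A. Hosoya, K. Nakao, *(2+1)-dimensional quantum gravity*, Prog. Theor. Phys. 84 (1990).
- [KrS07] K. Krasnov, J.-M. Schlenker, *Minimal surfaces and particles in 3-manifolds*, Geom. Dedicata 126 (2007).
- [KS21] H. K. Kim, C. Scarinci, *A quantization of moduli spaces of 3-dimensional gravity*, arXiv:2112.13329.
- [Loh91] J. Lohkamp, *Harmonic diffeomorphisms and Teichmüller theory*, Manuscripta Math. 71 (1991).
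- [LSY05] K. Liu, X. Sun, S.-T. Yau, *Canonical metrics on the moduli space of Riemann surfaces II*, J. Differential Geom. 69 (2005).
- [Mon89] V. Moncrief, *Reduction of the Einstein equations in 2+1 dimensions to a Hamiltonian system over Teichmüller space*, J. Math. Phys. 30 (1989).
- [Mon08] V. Moncrief, *Relativistic Teichmüller theory: a Hamilton–Jacobi approach to 2+1-dimensional Einstein gravity*, Surveys in Differential Geometry XII (2008).
- [Phi53] R. Phillips, *Perturbation theory for semi-groups of linear operators*, Trans. Amer. Math. Soc. 74 (1953).
- [RS75] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press (1975).
- [Wit88] E. Witten, *2+1 dimensional gravity as an exactly soluble system*, Nucl. Phys. B 311 (1988).
- [Wol89] M. Wolf, *The Teichmüller theory of harmonic maps*, J. Differential Geom. 29 (1989).
- [Yeu09] S.-K. Yeung, *Geometry of domains with the uniform squeezing property*, Adv. Math. 221 (2009).
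- [Zwo12] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc. (2012).
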